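# A short proof of Taliaferro's initial blow-up estimates for semilinear parabolic inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taliaferro proved that nonnegative solutions of $0\le u_t-\Delta u\le (u+1)^{1+2/n}$ are $O(t^{-n/2})$ on compact sets as $t\to0^+$, together with a companion estimate up to the boundary. His proof combines a representation theorem, a blow-up argument and Moser iteration. We give a short direct proof that uses none of these. Splitting one time integral turns the critical nonlinearity into a linear term with a small coefficient, and this term is then absorbed. The same argument, with $n+1$ in place of $n$, gives the boundary estimate.

## 1. Introduction

Let $n\ge1$ and $H=\partial_t-\Delta$. Let $\Phi(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ for $t>0$, and $\Phi=0$ for $t\le0$. We prove the main theorems of Taliaferro [1] in their strongest forms, which are Theorems 3.1 and 4.1 there. They contain Theorems 1.1 and 1.3 of [1].

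**Theorem A.** *Let $\Omega\subset\mathbb R^n$ be open and let $b,T>0$. Suppose that $u\in C^{2,1}(\Omega\times(0,T))$ is nonnegative and*
$$0\le Hu\le b\,(u+t^{-n/2})^{1+2/n}.$$
*Then $\max_{x\in K}u(x,t)=O(t^{-n/2})$ as $t\to0^+$, for every compact $K\subset\Omega$.*

**Theorem B.** *Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain and $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. Let $b,T>0$ and $1<p\le1+2/(n+1)$. Suppose that $u\in C^{2,1}(\overline\Omega\times(0,2T))$ is nonnegative and*
$$0\le Hu\le b\,(u+t^{-(n+1)/2})^{p},\qquad \beta:=\sup_{\partial\Omega\times(0,T)}u<\infty .$$
*Then there is a constant $C$ such that*
$$u(x,t)\le\beta+C\,t^{-(n+1)/2}\min\{1,\rho(x)/\sqrt t\,\}\qquad\text{in }\Omega\times(0,T).$$

The example $u=\Phi$ shows that the rate in Theorem A is optimal. The exponent $1+2/n$ is also optimal, a fact that [1] quotes from [2]. We include a short proof of it in the appendix.

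### Previous work

Taliaferro [2] first proved the interior bound for solutions that are continuous up to $t=0$ except at one point. His proof of the general case [1] has four stages:

1. It represents $u$ as the sum of a heat potential, the caloric extension of a measure, and a caloric remainder.
2. It rescales the potential along a sequence of points where the bound is assumed to fail.
3. It obtains a first $L^q$ bound from convolution estimates.
4. It raises $q$ by a Brezis–Moser iteration, based on energy estimates and the parabolic Sobolev inequality.

The boundary theorem repeats these stages with a second representation lemma and Gaussian boundary estimates for the Dirichlet heat kernel.

I know of no other proof. Ghergu and Taliaferro [3] later established a Hedberg inequality for heat potentials and treated the linear problem $0\le Hu\le t^{-\gamma/2}$. For the critical nonlinear problem, both [3, proof of Theorem 2.1] and [4, proof of Theorem 3.1] invoke the theorem of [1].

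### What is new

The contribution is the proof. It rests on one observation: at the critical exponent, the local heat potential of $Hu$ is at most a small multiple of the local supremum of $u+t^{-n/2}$, provided that $\iint Hu$ is small. This smallness is automatic near $t=0$, because $Hu$ is integrable.

This observation replaces all four stages above. Beyond integration by parts and a fixed cutoff, Theorem A needs only the kernel bounds $\int\Phi(x,t)\,dx=1$ and $\Phi\le t^{-n/2}$. Theorem B needs no Gaussian boundary estimate, and the weaker kernel bound that it does need is proved below.

The proof also covers the endpoint $p=1+2/(n+1)$ of Theorem B, which the preprint [1] left open. The expanded journal version of [1] contains bounds up to the boundary for $p<1+2/n$, so I claim no priority for the endpoint statement.

The individual tools are classical. Lemma 1 is Kaplan's eigenfunction argument [5], which is also the starting point of [1]. Lemma 2 is a one-variable form of Hedberg's splitting [6]. Lemma 3 is a standard absorption argument, familiar from [7] and from the "Heinz trick" (see [8, Appendix B]). The usual critical Heinz trick requires $u$ itself to have small mass. That fails here, for example for large multiples of $\Phi$, which is why we use the mass of $Hu$ instead.

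## 2. Three elementary lemmas

**Lemma 1 (finite mass).** *Let $D$ be a bounded $C^2$ domain and $\rho=\operatorname{dist}(\cdot,\partial D)$. If $u\in C^{2,1}(\overline D\times(0,T])$ satisfies $u\ge0$ and $Hu\ge0$, then*
$$\sup_{0<t\le T}\int_D\rho\,u(\cdot,t)<\infty,\qquad\int_0^T\!\!\int_D\rho\,Hu<\infty .$$

*Proof.* Let $\varphi>0$ be the first Dirichlet eigenfunction of $D$, with $-\Delta\varphi=\lambda\varphi$. It belongs to $C^1(\overline D)$ and is comparable to $\rho$ by Hopf's lemma. Its outer normal derivative satisfies $\partial_\nu\varphi\le0$. By Green's formula,
$$\frac d{dt}\Big(e^{\lambda t}\int_D\varphi u\Big)=e^{\lambda t}\Big(\int_D\varphi\,Hu-\int_{\partial D}u\,\partial_\nu\varphi\Big)\ge\int_D\varphi\,Hu .$$
Hence $\int_D\varphi\,u(\cdot,t)+\int_t^T\!\int_D\varphi\,Hu\le e^{\lambda T}\int_D\varphi\,u(\cdot,T)$ for all $t\in(0,T]$. ∎

**Lemma 2 (splitting).** *Given $N,b>0$, there is $\varepsilon=\varepsilon(N,b)>0$ with the following property. If $M,\ell>0$, $m\ge0$ and $\int_0^\ell m(s)\,ds\le\varepsilon$, then*
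$$\int_0^\ell\min\big\{bM^{1+2/N},\ s^{-N/2}m(s)\big\}\,ds\le2^{-N-1}M .$$

*Proof.* Let $\eta>0$. Use the first entry of the minimum for $s<\eta M^{-2/N}$ and the second entry otherwise. The integral is then at most $(b\eta+\eta^{-N/2}\varepsilon)M$. Choose first $\eta$ and then $\varepsilon$ small. ∎

**Lemma 3 (absorption).** *Let $N,R,A>0$. Let $M:[0,R]\to[0,\infty)$ be bounded, and suppose that*
$$M(r)\le A\sigma^{-N}+2^{-N-1}M(r+\sigma)\qquad\text{whenever }0\le r<r+\sigma\le R .$$
*Then $M(0)\le2^{N+1}AR^{-N}$.*

*Proof.* Put $L=\sup_{0\le r<R}(R-r)^NM(r)<\infty$. Taking $\sigma=(R-r)/2$ gives
$$(R-r)^NM(r)\le2^NA+\tfrac12\sigma^NM(R-\sigma)\le2^NA+\tfrac12L .$$
Thus $R^NM(0)\le L\le2^{N+1}A$. ∎

## 3. Proof of Theorem A

Write $Q_r(x,t)=\overline{B_r(x)}\times[t-r^2,t]$.

**Step 1: a mean value inequality.** Whenever $Q_\sigma(x,t)\subset\Omega\times(0,T)$, we have
$$u(x,t)\le\frac{C_n}{\sigma^{n+2}}\iint_{Q_\sigma(x,t)}u\;+\int_0^{\sigma^2}\!\!\int_{B_\sigma(x)}\Phi(x-y,s)\,Hu(y,t-s)\,dy\,ds .\tag{1}$$

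This is the usual cutoff computation (compare [9, §2.3.3]), and it uses only $u\ge0$ and $Hu\ge0$. By translation and parabolic scaling we may take $(x,t)=(0,0)$ and $\sigma=1$.

Fix $\chi\in C_c^\infty(B_1\times(-1,1))$ with $0\le\chi\le1$ and $\chi=1$ near the origin, and put $\psi=\chi\Phi$. For $s>0$ we have $|H\psi(y,s)|\le C_n$, because $H\psi$ vanishes near the origin and $\Phi$ is smooth away from the origin. Integration by parts in $y$ gives
$$\frac d{ds}\int\psi(y,s)\,u(y,-s)\,dy=\int\big[H\psi(y,s)\,u(y,-s)-\psi(y,s)\,(Hu)(y,-s)\big]\,dy .$$
The integral on the left tends to $u(0,0)$ as $s\to0^+$ and vanishes at $s=1$. Integrating over $0<s<1$ proves (1).

**Step 2: the estimate.** By compactness we may assume that $K$ is a closed ball. Choose open balls $B$ and $D$ with $K\subset B\Subset D\Subset\Omega$. By Lemma 1 on $D\times(0,T/2]$, there are $A>0$ and $t_*\in(0,T/2)$ such that
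$$\sup_{0<t\le t_*}\int_Bu(\cdot,t)\le A,\qquad\int_0^{t_*}\!\!\int_BHu\le\varepsilon(n,b),\qquad\sqrt{t_*}<\operatorname{dist}(K,\partial B).$$

Fix $x_0\in K$ and $0<t_0\le t_*$. Put $R=\sqrt{t_0/2}$, so that $Q_R(x_0,t_0)\subset B\times[R^2,t_*]$, and define
$$M(r)=R^{-n}+\max_{Q_r(x_0,t_0)}u,\qquad0\le r\le R .$$

Let $0\le r<r+\sigma\le R$ and $(x,t)\in Q_r(x_0,t_0)$. Then $Q_\sigma(x,t)\subset Q_{r+\sigma}(x_0,t_0)$, and on the latter set $Hu\le bM(r+\sigma)^{1+2/n}$. Since $\int\Phi(\cdot,s)=1$ and $\Phi(\cdot,s)\le s^{-n/2}$, the inner integral in the last term of (1) is at most
$$\min\Big\{bM(r+\sigma)^{1+2/n},\ \ s^{-n/2}\int_BHu(y,t-s)\,dy\Big\}.$$
So (1) and Lemma 2 give $u(x,t)\le C_nA\sigma^{-n}+2^{-n-1}M(r+\sigma)$. Maximizing over $(x,t)$ and using $R^{-n}\le\sigma^{-n}$, we obtain
$$M(r)\le(C_nA+1)\,\sigma^{-n}+2^{-n-1}M(r+\sigma).$$
By Lemma 3,
$$u(x_0,t_0)\le M(0)\le2^{n+1}(C_nA+1)\,(t_0/2)^{-n/2}.$$
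The constant does not depend on $x_0$ or $t_0$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Put $N=n+1$ and $\omega(x,t)=\min\{1,\rho(x)/\sqrt t\,\}$. Let $S_tf(x)=\int_\Omega G(x,y,t)f(y)\,dy$ be the Dirichlet heat semigroup of $\Omega$. We use two textbook facts.

* The kernel $G$ is symmetric, has the semigroup property, and satisfies $0\le G(x,y,t)\le\Phi(x-y,t)$. In particular $S_t1\le1$.
* If $w\in C^{2,1}(\overline\Omega\times[t-\ell,t])$ and $w\le0$ on $\partial\Omega\times[t-\ell,t]$, then Duhamel's formula and the comparison principle give
$$w(\cdot,t)\le S_\ell\,w(\cdot,t-\ell)+\int_0^\ell S_s\,Hw(\cdot,t-s)\,ds .\tag{2}$$

The following smoothing bounds are well known (compare [10]). We prove them for completeness.

**Lemma 4.** *There is $C_0=C_0(\Omega,T)$ such that, for $x\in\Omega$, $0<t\le T$ and $f\ge0$,*
$$S_t1(x)\le C_0\,\omega(x,t),\qquad S_tf(x)\le C_0\,\omega(x,t)\,t^{-N/2}\int_\Omega\rho f .$$

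*Proof.* Let $r_0$ be a uniform exterior ball radius for $\Omega$. Fix $x$ and $t$, and put $r=\min\{r_0,\sqrt t\}$. Choose a ball $B_r(z)$ disjoint from $\Omega$ with $|x-z|\le r+\rho(x)$. On $\overline\Omega\times[0,t]$ define
$$g(y,s)=\frac{|y-z|^2-r^2+t-s}{r^2},\qquad W=2(1-e^{-ng}).$$
Then $g\ge0$, $g(\cdot,0)\ge1$, $Hg=-(2n+1)/r^2$ and $|\nabla g|^2\ge4/r^2$. Hence $W\ge0$, $W(\cdot,0)\ge1$ and
$$HW=2ne^{-ng}\big(Hg+n|\nabla g|^2\big)\ge0 .$$
Applying (2) to $-W$ with $\ell=t$ gives $S_t1(x)\le W(x,t)\le2n\,g(x,t)$. This is at most $6n\rho(x)/r$ if $\rho(x)\le r$. Since also $S_t1\le1$ and $r\ge c(\Omega,T)\sqrt t$, the first bound follows.

The second bound follows from the first, because
$$\begin{aligned}
G(x,y,t)&=\int_\Omega\!\int_\Omega G(x,\xi,\tfrac t3)\,G(\xi,\zeta,\tfrac t3)\,G(\zeta,y,\tfrac t3)\,d\xi\,d\zeta\\
&\le t^{-n/2}\,S_{t/3}1(x)\,S_{t/3}1(y)\le C\,t^{-N/2}\,\omega(x,t)\,\rho(y).
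\end{aligned}$$
∎

*Proof of Theorem B.* Since $u+t^{-N/2}\ge(2T)^{-N/2}$, we may enlarge $b$ and assume that $p=1+2/N$. By Lemma 1 there are $A>0$ and $t_*\in(0,T)$ such that
$$\sup_{0<t\le T}\int_\Omega\rho\,u(\cdot,t)\le A,\qquad C_0\int_0^{t_*}\!\!\int_\Omega\rho\,Hu\le\varepsilon(N,b).$$
Apply (2) to $u-\beta$, and use $u-\beta\le u$ and Lemma 4. For $0<\ell<t<T$ this gives
$$u(\cdot,t)\le\beta+C_0A\,\omega(\cdot,\ell)\,\ell^{-N/2}+\int_0^\ell S_s\,Hu(\cdot,t-s)\,ds .\tag{3}$$

We now repeat Step 2 of Section 3, with (3) in place of (1). Fix $0<t_0\le t_*$, put $R=\sqrt{t_0/2}$, and define
$$M(r)=R^{-N}+\max_{\overline\Omega\times[t_0-r^2,\,t_0]}u,\qquad0\le r\le R .$$
Let $0\le r<r+\sigma\le R$, $t\in[t_0-r^2,t_0]$ and $\ell=\sigma^2$. By $S_s1\le1$ and Lemma 4, the integrand in (3) is at most
$$\min\Big\{bM(r+\sigma)^{1+2/N},\ \ s^{-N/2}\,C_0\int_\Omega\rho\,Hu(\cdot,t-s)\Big\}.$$
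Since $\sigma\le R\le\sqrt T$, Lemma 2 gives
$$M(r)\le(\beta T^{N/2}+C_0A+1)\,\sigma^{-N}+2^{-N-1}M(r+\sigma).$$
By Lemma 3, $u\le Ct^{-N/2}$ for $0<t\le t_*$. As $u$ is bounded on $\overline\Omega\times[t_*,T]$, the same bound holds for $0<t\le T$ with a larger $C$.

It remains to recover the factor $\omega$. The differential inequality now gives $Hu\le Ct^{-N/2-1}$ for $0<t\le T$. Use (3) with $\ell=t/2$, together with the first bound of Lemma 4:
$$u(x,t)\le\beta+C\,t^{-N/2}\,\omega(x,t/2)+C\,t^{-N/2-1}\int_0^{t/2}\omega(x,s)\,ds .$$
Since $\omega(x,s)\le\sqrt{t/s}\;\omega(x,t)$ for $s\le t$, the right side is at most $\beta+C\,t^{-N/2}\omega(x,t)$. ∎

## Appendix: the exponent $1+2/n$ is optimal

Theorem A applies to $0\le Hu\le u^p$ whenever $0<p\le1+2/n$. The following converse is due to Taliaferro [2], as is the idea of proving it with a sequence of peaks. It is not used above.

**Proposition.** *Let $p>1+2/n$ and let $\gamma:(0,1)\to(0,\infty)$ be continuous. There is a smooth $u\ge0$ on $\mathbb R^{n+1}\setminus\{(0,0)\}$, vanishing for $t<0$, such that $0\le Hu\le u^p$ and $u(0,t)\ne O(\gamma(t))$ as $t\to0^+$.*

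*Proof.* Put $a=1/(p-1)$, so that $a<n/2$ and $ap=a+1$. For $j\ge1$ let $t_j=4^{-j}$, and choose an integer $m_j\ge1$ with $4^{a(j+m_j)}\ge j\max_{[t_j/2,t_j]}\gamma$. For $1\le k\le m_j$ put $\tau=4^{-j-k}$ and
$$P_{jk}=\{(x,t):|x|\le\sqrt\tau,\ \ \tau\le t_j-t\le2\tau\}.$$
These cylinders are disjoint and accumulate only at the origin. Choose smooth functions $f_{jk}$ supported in $P_{jk}$ with
$$0\le f_{jk}\le\tau^{-ap},\qquad\iint f_{jk}=\tfrac12\tau^{-ap}|P_{jk}|=\tfrac12|B_1|\,\tau^{n/2-a}.$$
Then $f=\sum f_{jk}$ is integrable, and it is smooth away from the origin. Put $v=\Phi+\Phi*f$, with convolution in space and time. Then $v$ vanishes for $t<0$, and away from the origin it is smooth and satisfies $Hv=f$.

We claim that $v\ge c\tau^{-a}$ on $P_{jk}$, with $c=c(n,p)>0$. Note that
$$\Phi(x,t)\ge c_n\tau^{-n/2}\qquad\text{for }|x|\le3\sqrt\tau,\quad2\tau\le t\le7\tau .$$
If $k=1$, this region contains $P_{jk}$, so $v\ge\Phi\ge c_n\tau^{-a}$ on $P_{jk}$. If $k\ge2$, it contains every difference of a point of $P_{jk}$ and a point of $P_{j,k-1}$. Hence $v\ge c_n\tau^{-n/2}\iint f_{j,k-1}\ge c\tau^{-a}$ on $P_{jk}$. This proves the claim.

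It follows that $0\le Hv\le c^{-p}v^p$ away from the origin. Thus $u=c^{-ap}v$ satisfies $0\le Hu\le u^p$. Finally, the claim with $k=m_j$ gives $v(0,t)\ge cj\,\gamma(t)$ at $t=t_j-4^{-j-m_j}$. ∎

## References

1. S. D. Taliaferro, *Initial blow-up of solutions of semilinear parabolic inequalities*, arXiv:0911.3816 (2009). Expanded version: J. Differential Equations 250 (2011), 892–928. Theorem numbers refer to the preprint.
2. S. D. Taliaferro, *Isolated singularities of nonlinear parabolic inequalities*, Math. Ann. 338 (2007), 555–586.
3. M. Ghergu and S. D. Taliaferro, *Pointwise bounds and blow-up for systems of semilinear parabolic inequalities and nonlinear heat potential estimates*, arXiv:1504.04841.
4. S. D. Taliaferro, *Initial pointwise bounds and blow-up for parabolic Choquard–Pekar inequalities*, arXiv:1710.00896.
5. S. Kaplan, *On the growth of solutions of quasi-linear parabolic equations*, Comm. Pure Appl. Math. 16 (1963), 305–330.
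6. L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.
7. M. Giaquinta and E. Giusti, *On the regularity of the minima of variational integrals*, Acta Math. 148 (1982), 31–46.
8. S. Hohloch, G. Noetzel and D. Salamon, *Hypercontact structures and Floer homology*, arXiv:0807.0319.
9. L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.
10. M. Fila, Ph. Souplet and F. B. Weissler, *Linear and nonlinear heat equations in $L^q_\delta$ spaces and universal bounds for global solutions*, Math. Ann. 320 (2001), 87–113.
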